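\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}

\title[Sharp UCP results at conductive corners]{Sharp UCP results at conductive corners and their application to invisibility and inverse scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the unique continuation principle (UCP) for two Helmholtz equations coupled by a conductive transmission condition at a corner. Diao, Fei and Liu proved it for convex planar corners whose angle is an irrational multiple of $\pi$. We extend it to bounded coefficients and to curved, possibly nonconvex, corners in every dimension, and we then treat rational angles. For distinct positive constant coefficients, the UCP holds for every conductive parameter exactly when the angle is irrational or is one of $\pi/2$, $2\pi/3$, $4\pi/3$, $3\pi/2$. At any other corner it fails on an infinite discrete set of parameters, which we determine, and every local solution is entire. It follows that one plane wave determines a homogeneous convex conductive polygon, whatever its angles. For variable coefficients irrationality cannot be dropped: a polygon carries an invisible conductive medium with a smooth index $q>1$ if and only if all its angles are rational.
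\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

We begin with the geometry. Let $(r,\vartheta)$ be polar coordinates in $\R^2$, and let $B_r$ be the open ball of radius $r$ about the origin. For $\omega\in(0,2\pi)\setminus\{\pi\}$ and $r_0>0$, put
\[
\mathcal O=B_{r_0},\qquad \mathcal S=\{0<r<r_0,\ |\vartheta|<\omega/2\},\qquad
\Gamma^\pm=\{0<r<r_0,\ \vartheta=\pm\omega/2\},
\]
and $\Gamma=\Gamma^+\cup\Gamma^-$. The angle $\omega$ is called \emph{rational} if $\omega/\pi\in\mathbb Q$, and \emph{irrational} otherwise. We consider weak solutions $(v,w)\in H^1(\mathcal O)\times H^1(\mathcal S)$ of
\begin{equation}\label{eq:sys}
\begin{cases}
\Delta v+\gamma_1v=0&\text{in }\mathcal O,\\
\Delta w+\gamma_2w=0&\text{in }\mathcal S,\\
w=v,\quad \partial_\nu w=\partial_\nu v+\eta v&\text{on }\Gamma,
\end{cases}
\end{equation}
where $\nu$ is the exterior normal of $\mathcal S$. We say that \emph{the UCP holds} if the only solution is zero.

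Diao, Fei and Liu \cite[Theorem 1.1]{DFL} proved the UCP when $\omega<\pi$ is irrational, $\gamma_1>0$ and $\eta\ne0$ are constants, and $\gamma_2\in H^2(\mathcal S)$. They pose both equations in a larger domain $D$. Their local argument uses only \eqref{eq:sys}, which is also the system that arises in scattering. If the equations hold in $D$, the vanishing spreads to $D$ by ordinary unique continuation.

Our first theorem contains their result. Let $\mathcal K\subset\R^d$, $d\ge2$, be a connected open cone with Lipschitz boundary, not necessarily convex. Assume that $\partial\mathcal K$ consists of finitely many faces $F_j$, each a polyhedral cone spanning a hyperplane $\Pi_j\ni0$. Let $G(\mathcal K)$ be the group generated by the reflections in the $\Pi_j$. Given a $C^1$ diffeomorphism $\Phi$ of $\R^d$ with $\Phi(0)=0$ and $D\Phi(0)=I$, we may pose \eqref{eq:sys} with
\begin{equation}\label{eq:curved}
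\mathcal O=\Phi(B_{r_0}),\qquad \mathcal S=\Phi(\mathcal K\cap B_{r_0}),\qquad \Gamma=\Phi(\partial\mathcal K\cap B_{r_0}).
\end{equation}

\begin{thm}\label{thm:general}
In the setting \eqref{eq:curved}, let $\gamma_1,\gamma_2,\eta$ be bounded measurable complex functions. Suppose that $\eta\circ\Phi$ has a limit $\eta_j\neq0$ at the origin along each face $F_j$. If $G(\mathcal K)$ is infinite, then the UCP holds. In particular, it holds at every planar corner, and at every edge, with an irrational angle in $(0,2\pi)$.
\end{thm}

\begin{rem}\label{rem:finite}
The condition on $G(\mathcal K)$ is necessary. If the group is finite, let $H$ be the product of linear forms defining its $n$ reflection hyperplanes. Then $\Delta H$ is odd under each reflection, so it is divisible by $H$ and hence zero. Thus $v=w=|x|^{1-n-d/2}J_{n+d/2-1}(k|x|)H(x)$ solves \eqref{eq:sys} for $\Phi=\mathrm{id}$, $\gamma_1=\gamma_2=k^2$ and every $\eta$.
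\end{rem}

From now on, except in Section \ref{sec:2}, the corner is the planar sector. The example in Remark \ref{rem:finite} has no contrast between $\gamma_1$ and $\gamma_2$. When $\eta=0$, a nonzero contrast is known to give the UCP at every angle \cite{EH15,EH18}. One would therefore expect a nonzero contrast to make irrationality unnecessary for $\eta\ne0$ too. The next theorem, our principal result, shows exactly how far this is true for constant coefficients.

\begin{thm}\label{thm:const}
Let $\omega\in(0,2\pi)\setminus\{\pi\}$ be rational, and let $P\geq3$ be the order of the root of unity $e^{\ii\omega}$. Let $\gamma_1\ne\gamma_2$ be complex constants, and let $\mathcal E=\mathcal E(\omega,\gamma_1,\gamma_2)$ be the set of constants $\eta\in\C$ for which the UCP fails.
\begin{itemize}
\item[(a)] For every $\eta\in\C$ the solutions of \eqref{eq:sys} form a finite-dimensional space. For each solution, $v$ and $w$ extend to solutions of their equations in all of $\R^2$.
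\item[(b)] $\mathcal E$ consists of the numbers $(\gamma_1-\gamma_2)/\lambda$, where $\lambda$ is a nonzero eigenvalue of one of the $(P-2)\times(P-2)$ matrices $K_n$ defined in \eqref{eq:Kn}, with $n\ge1$ and $n\omega\in\pi\mathbb Z$. It does not contain $0$ and has no accumulation point in $\C$.
\item[(c)] If $\omega\in\{\pi/2,\,2\pi/3,\,4\pi/3,\,3\pi/2\}$, then $\mathcal E$ is empty. For every other $\omega$ it is infinite, provided that $\gamma_1+\gamma_2\neq0$.
\item[(d)] If $\omega=\pi/3$, then $\eta\in\mathcal E$ if and only if
\[
2(\gamma_1+\gamma_2)\eta^2=(n+1)(n+5)(\gamma_1-\gamma_2)^2\quad\text{for some }n\in\{3,6,9,\dots\}.
\]
\end{itemize}
\end{thm}

For example, the UCP fails for $\omega=\pi/3$, $\gamma_1=1$, $\gamma_2=3$ and $\eta=4$. If $\gamma_2$ may vary, it can fail at every rational angle and for every $\eta\neq0$.

\begin{thm}\label{thm:var}
Let $\omega\in(0,2\pi)\setminus\{\pi\}$ be rational, $\gamma_1>0$, $\eta\in\C\setminus\{0\}$ and $\gamma_*\in\C$. There is a harmonic function $\gamma_2$ near the origin, with $\gamma_2(0)=\gamma_*$, such that the UCP fails for small $r_0$. It is real if $\eta$ and $\gamma_*$ are real.
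\end{thm}

\subsection{Invisibility and unique recovery in conductive scattering}

By a polygon we mean the interior $\Omega$ of a simple closed polygonal curve. Let $k>0$, $q\in L^\infty(\Omega)$ and $\eta\in\C$, with $\Im q\ge0$ and $\Im\eta\ge0$. An incident wave $u^i$ is a nonzero solution of $\Delta u^i+k^2u^i=0$ in a disk containing $\overline\Omega$. The conductive scattering problem (see \cite{BL13}) is
\begin{equation}\label{eq:scat}
\begin{cases}
\Delta u^-+k^2qu^-=0&\text{in }\Omega,\\
\Delta u^s+k^2u^s=0&\text{in }\R^2\setminus\overline\Omega,\\
u^-=u^+,\quad\partial_\nu u^-=\partial_\nu u^++\eta u^+&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $u^+=u^i+u^s$ and $u^s$ satisfies the Sommerfeld radiation condition. The scatterer $(\Omega;q,\eta)$ is \emph{invisible} to $u^i$ if the far-field pattern of $u^s$ vanishes. By Rellich's lemma this means that $u^s=0$. In that case $(u^i,u^-)$ solves \eqref{eq:sys} at each vertex, with $\gamma_1=k^2$ and $\gamma_2=k^2q$.

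\begin{thm}\label{thm:invis}
Let $\Omega$ be a polygon, $k>0$ and $\eta\in\R\setminus\{0\}$. The following are equivalent.
\begin{itemize}
\item[(i)] All angles of $\Omega$ are rational.
\item[(ii)] For some $q\in L^\infty(\Omega)$, the scatterer $(\Omega;q,\eta)$ is invisible to some incident wave.
\item[(iii)] For some $q\in C^\infty(\overline\Omega)$ with $q>1$ on $\overline\Omega$, the scatterer $(\Omega;q,\eta)$ is invisible to a nonzero Herglotz wave $\int_{\mathbb S^1}e^{\ii kx\cdot\xi}g(\xi)\,ds(\xi)$, $g\in L^2(\mathbb S^1)$.
\end{itemize}
\end{thm}

Homogeneous media are much more rigid.

\begin{cor}\label{cor:hom}
Let $\Omega$ be a polygon, and fix constants $q\ne1$ and $\eta\neq0$. There are at most finitely many $k>0$ at which $(\Omega;q,\eta)$ is invisible to some incident wave. There are none if some angle is irrational or is one of $\pi/2$, $2\pi/3$, $4\pi/3$, $3\pi/2$.
\end{cor}

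\begin{cor}\label{cor:inv}
Let $(\Omega_j;q_j,\eta_j)$, $j=1,2$, be polygonal scatterers with $\eta_j\neq0$. Suppose that near each vertex of $\Omega_j$ with a rational angle, $q_j$ equals a constant different from $1$. Let $u^i$ be a plane wave, or a point source located outside a closed disk containing both scatterers. If the two far-field patterns coincide, then $\Omega_1$ and $\Omega_2$ have the same convex hull. In particular, $\Omega_1=\Omega_2$ if both are convex.
\end{cor}

\subsection{Connections to earlier work and main contributions}

For $\eta=0$, corner scattering goes back to \cite{BPS}; see also \cite{PSV,HSV,EH15,EH18}. For $\eta\ne0$, it was shown in \cite{DCL,DFL2} that $v$ vanishes at the vertex. This yields uniqueness from one measurement if the total field does not vanish at the vertices \cite{DCL,CDL}. In \cite{DFL} that assumption was replaced either by irrationality of the angles or by a condition on the gradient of the field. Corollary \ref{cor:inv} needs no condition on the field, and for homogeneous media none on the angles.

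Irrational angles also appear when the leading coefficient jumps \cite{CX,KSS2}, and invisible media with rational corners are known in that setting \cite{KSS1,CHLX}. For $\eta=0$, invisible polygons were recently constructed in \cite{DDFL} with an index that has no limit at the vertices. The index in Theorem \ref{thm:invis} is smooth up to the vertices, which is impossible for $\eta=0$ and $q>1$.

Several of our tools are borrowed. The proof of Theorem \ref{thm:general} adapts the blow-up method of \cite{SS2,KSS2}; its growth estimate is an $L^2$ version of the one in \cite[Section 2]{KSS2}. The relation between reflection groups and zeros of harmonic polynomials is classical; see for instance \cite{AQ}. The reduction to power series in Section \ref{sec:3} follows \cite{EH15}, and the determinant \eqref{eq:det} is that of the clamped plate \cite{W}. The idea of obtaining an invisible medium from a quotient $-\Delta w/w$ is used in \cite{SS1}, for analytic boundaries on which the incident wave is positive.

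The main new point is the analysis at rational angles. There the Taylor coefficients satisfy an eigenvalue problem for a compact operator which is block triangular with finite blocks. We do not decide whether a homogeneous polygon can actually be invisible at one of the finitely many wave numbers left by Corollary \ref{cor:hom}.

Section \ref{sec:2} proves Theorem \ref{thm:general}. Section \ref{sec:3} treats constant coefficients, and Section \ref{sec:4} contains the constructions with variable coefficients.

\section{The proof of Theorem \ref{thm:general}}\label{sec:2}

We first recall a standard fact.

\begin{lem}\label{lem:lead}
Let $v\not\equiv0$ solve $\Delta v+\gamma_1v=0$ in $\mathcal O$, with $\gamma_1$ bounded. Then $v=H+o(|x|^n)$ at the origin, where $H\ne0$ is a homogeneous harmonic polynomial of some degree $n\ge0$.
\end{lem}

\begin{proof}
The function $v$ is $C^1$, and we may assume that $v(0)=0$. By strong unique continuation \cite{JK}, the number $b=\sup\{a:v=O(|x|^a)\}\geq1$ is finite. Choose a noninteger $a\in(b-1,b)$. By \cite{CF}, a function with $\Delta v=O(|x|^a)$, $a>0$ noninteger, has the form $p+O(|x|^{a+2})$, where $p$ is a harmonic polynomial of degree less than $a+2$. Since $a+2>b$, we have $p\neq0$. Let $H$ be its lowest homogeneous part.
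\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $u=w-v$ in $\mathcal S$ and $u=0$ in $\mathcal O\setminus\mathcal S$. Then $u\in H^1(\mathcal O)$ and
\begin{equation}\label{eq:u}
-\Delta u=\gamma_2u+(\gamma_2-\gamma_1)v\chi_{\mathcal S}+\eta v\,ds|_\Gamma\quad\text{in }\mathcal O,
\end{equation}
where $\gamma_2$ is extended by zero. If $v\equiv0$, then $u\equiv0$ by unique continuation, because $u$ vanishes on an open set. Suppose therefore that $v\not\equiv0$, and take $H$ and $n$ from Lemma \ref{lem:lead}.

For small $t>0$ put $u_t(x)=t^{-n-1}u(tx)$. As $t\to0$, we have $t^{-n}v(tx)\to H(x)$ locally uniformly and $t^{-1}\Phi(tx)\to x$ in $C^1_{\rm loc}$. Hence \eqref{eq:u} and the trace inequality give
\begin{equation}\label{eq:ut}
-\Delta u_t=t^2\gamma_2(tx)u_t+f_t\quad\text{in }B_2,
\end{equation}
where $f_t$ is bounded in $H^{-1}(B_2)$ and tends to $\sum_j\eta_jH\,ds|_{F_j}$ in distributions.

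We claim that $A(t)=\|u_t\|_{L^2(B_1)}$ is bounded as $t\to0$. If not, fix a small $t_*$ and choose $t_i\to0$ with $A(t_i)=\max_{[t_i,t_*]}A\to\infty$. Then
\[
\|u_{t_i}\|_{L^2(B_2)}=2^{n+1+d/2}A(2t_i)\le 2^{n+1+d/2}A(t_i).
\]
By \eqref{eq:ut} and Caccioppoli's inequality, $u_{t_i}/A(t_i)$ is bounded in $H^1(B_1)$. A subsequence converges in $L^2(B_1)$ to a harmonic function of norm one which vanishes on the nonempty open set $B_1\setminus\overline{\mathcal K}$. This is impossible, and the claim follows.

By Caccioppoli's inequality again, $u_t$ converges weakly in $H^1(B_1)$ along a sequence. The limit $U$ vanishes outside $\overline{\mathcal K}$ and satisfies
\[
\Delta U=0\ \text{ in }\mathcal K\cap B_1,\qquad U=0,\quad\partial_\nu U=\eta_jH\ \text{ on }F_j\cap B_1.
\]
Use orthonormal coordinates $(x',y)$ with $\Pi_1=\{y=0\}$ and $\partial_\nu=\partial_y$ on $F_1$. The harmonic polynomial
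\[
Y=\eta_1\sum_{l\ge0}\frac{(-1)^ly^{2l+1}}{(2l+1)!}\,\Delta_{x'}^l\big(H(x',0)\big)
\]
has the same Cauchy data as $U$ on $F_1$. Since $\mathcal K\cap B_1$ is connected, $U=Y$ there. Hence $Y$ vanishes on every $\Pi_j$.

A harmonic polynomial that vanishes on every $\Pi_j$ must be zero. Indeed, it is odd under each generating reflection, so it vanishes on all the hyperplanes $g\Pi_j$ with $g\in G(\mathcal K)$. There are infinitely many of these. Otherwise $G(\mathcal K)$ would permute their finitely many unit normals and fix every vector orthogonal to them all, and so it would be finite.

Thus $Y=0$, and so $\eta_jH=0$ on every $F_j$. The same argument now gives $H=0$, a contradiction.
\end{proof}

\section{The proofs of Theorem \ref{thm:const} and Corollaries \ref{cor:hom}--\ref{cor:inv}}\label{sec:3}

In this section all coefficients in \eqref{eq:sys} are constant, and we write
\[
\delta=\gamma_1-\gamma_2\neq0,\qquad\sigma=\gamma_1+\gamma_2,\qquad\mu=\eta/\delta .
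\]
For the moment $\omega\in(0,2\pi)\setminus\{\pi\}$ is arbitrary.

\subsection{Reduction to power series}

Let $(v,w)$ solve \eqref{eq:sys}. Since $v$ is analytic, the Cauchy--Kovalevskaya theorem gives a solution of $(\Delta+\gamma_2)\tilde w=0$ near $0$ with Cauchy data $(v,\partial_\nu v+\eta v)$ on the line containing $\Gamma^+$. By Holmgren's theorem, $w=\tilde w$ in $\mathcal S$ near $0$. Thus $U=(w-v)/\delta$ is analytic near $0$, and the transmission conditions become
\begin{equation}\label{eq:bc}
U=0,\qquad\partial_\nu U=\mu v\qquad\text{on }\Gamma^\pm.
\end{equation}

The system is invariant under $\vartheta\mapsto-\vartheta$. We may therefore treat even solutions ($\varepsilon=1$) and odd solutions ($\varepsilon=-1$) separately, and impose \eqref{eq:bc} only on $\Gamma^+$, where $\partial_\nu=r^{-1}\partial_\vartheta$. Set
\[
\begin{array}{lllll}
\phi_n=\cos n\vartheta,& c_n=\cos\frac{n\omega}2,& s_n=-\sin\frac{n\omega}2,& m_0=1&\text{if }\varepsilon=1,\\[3pt]
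\phi_n=\sin n\vartheta,& c_n=\sin\frac{n\omega}2,& s_n=\cos\frac{n\omega}2,& m_0=2&\text{if }\varepsilon=-1.
\end{array}
\]
Then $\phi_n=c_n$ and $\partial_\vartheta\phi_n=ns_n$ on $\Gamma^+$. Define
\[
j_n^\gamma(r)=\sum_{l\ge0}\frac{(-\gamma/4)^l\,n!}{l!\,(n+l)!}\,r^{n+2l},\qquad
e_n(r)=\frac{4(n+1)}{\delta}\big(j_n^{\gamma_2}-j_n^{\gamma_1}\big)=r^{n+2}+\cdots.
\]
The Fourier--Bessel expansions of $v$ and $w=v+\delta U$ can be written as
\begin{equation}\label{eq:exp}
v=\sum_{n\ge m_0-1}4(n+1)a_nj_n^{\gamma_1}\phi_n,\qquad
U=\sum_{n\ge m_0-1}\big(a_ne_n+b_nj_n^{\gamma_2}\big)\phi_n .
\end{equation}
The function $U$ vanishes on the two lines containing $\Gamma^\pm$, so it is divisible by a quadratic form which is even in $\vartheta$. Hence $U=O(r^{m_0+1})$, that is, $b_n=0$ for $n\le m_0$. The remaining unknowns are
\[
z_m=(a_{m-1},b_{m+1})^\top,\qquad m\ge m_0 .
\]
Conversely, every sequence $z=(z_m)_{m\geq m_0}$ defines formal power series $v$ and $U$ by \eqref{eq:exp}. For $R>0$ we use the norms
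\[
\Big\|\sum_m g_mr^m\Big\|=\sum_m|g_m|\sqrt{m!}\,R^{-m},\qquad\|z\|_*=\sum_m|z_m|\,\|r^{m+1}\|.
\]

\begin{lem}\label{lem:K}
For each formal series $g=\sum_{m\ge m_0}g_mr^m$ there is a unique sequence $z$ such that, formally, $U=0$ and $\partial_\nu U=g$ on $\Gamma^+$. Define $Kg=v|_{\Gamma^+}$. For a sufficiently large fixed $R$,
\begin{equation}\label{eq:compact}
\|Kg\|+\|z\|_*\le C\sum_m\frac{\|g_mr^m\|}{\sqrt{m+1}} .
\end{equation}
\end{lem}

\begin{proof}
Put $Tz=\big(U|_{\Gamma^+},\int_0^r\partial_\nu U|_{\Gamma^+}\big)^\top$. We must solve $Tz=(0,\int_0^rg)^\top$. A term $r^l\phi_n$ of $U$ has $l\ge n$ and contributes $(c_n,\frac nls_n)^\top r^l$ to $Tz$. Write $T=T_0+T_1$, where $T_0$ comes from the leading terms of $e_n$ and $j_n^{\gamma_2}$:
\[
T_0z=\sum_{m\geq m_0} M_mz_m\,r^{m+1},\qquad
M_m=\begin{pmatrix}c_{m-1}&c_{m+1}\\ \frac{m-1}{m+1}s_{m-1}&s_{m+1}\end{pmatrix}.
\]
The addition formulas give
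\begin{equation}\label{eq:det}
\det M_m=-\frac{m\sin\omega+\varepsilon\sin m\omega}{m+1}.
\end{equation}
This is nonzero for $m\ge2$, because $|\sin m\omega|<m|\sin\omega|$, and also for $m=\varepsilon=1$. It tends to $-\sin\omega\ne0$, so the matrices $M_m^{-1}$ are uniformly bounded. Since $T_1$ sends $z_m$ to powers higher than $r^{m+1}$, the $z_m$ are determined recursively and uniquely.

Let $\gamma=\max(|\gamma_1|,|\gamma_2|)$. The coefficients of $r^{n+2l}$ in $j_n^{\gamma_i}$ and of $r^{n+2+2l}$ in $e_n$ have moduli at most
\[
\frac{(\gamma/4)^l}{l!\,(n+1)\cdots(n+l)}\qquad\text{and}\qquad\frac{(\gamma/4)^l}{l!\,(n+2)\cdots(n+l+1)},
\]
respectively. Moreover,
\[
\sqrt{\frac{(n+2l)!}{n!}}\le2^l(n+1)\cdots(n+l),\qquad
\sqrt{\frac{(n+2+2l)!}{(n+2)!}}\le2^l(n+2)\cdots(n+l+1).
\]
With $\theta_R=e^{\gamma/(2R^2)}-1$, it follows that for all $n$
\[
\|j_n^{\gamma_i}-r^n\|\le\theta_R\|r^n\|,\qquad\|e_n-r^{n+2}\|\le\theta_R\|r^{n+2}\|.
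\]
Hence $\|T_1z\|\le C\theta_R\|z\|_*$, while the bound on $T_0^{-1}$ does not depend on $R$. For large $R$, a Neumann series gives $\|z\|_*\le C\|\int_0^rg\|$. This is the stated bound on $z$, because $\|\int_0^r r^m\|=\|r^m\|/(R\sqrt{m+1})$. Finally, $m\|r^{m-1}\|\le R^2\|r^{m+1}\|$, so \eqref{eq:exp} gives $\|Kg\|\le C\|z\|_*$.
\end{proof}

\begin{lem}\label{lem:entries}
For $m\ge m_0$, the series $Kr^m$ contains only the powers $r^{m-1+2l}$, $l\ge0$, and
\begin{equation}\label{eq:entries}
Kr^m=\rho_mr^{m-1}+\frac{\sigma(\rho_{m+2}-\rho_m)}{8(m+1)}\,r^{m+1}+\cdots,\qquad
\rho_m=\frac{2m(\cos\omega+\varepsilon\cos m\omega)}{m\sin\omega+\varepsilon\sin m\omega}.
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from the recursion in Lemma \ref{lem:K}. That recursion also shows that each coefficient of $Kr^m$ is continuous in $\omega\in(0,2\pi)\setminus\{\pi\}$. So we may assume that $\omega$ is irrational. Then $\tau_n=ns_n/c_n$ is defined for $n\ge m_0-1$. From \eqref{eq:det} and
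\begin{equation}\label{eq:cc}
2c_{m-1}c_{m+1}=\cos\omega+\varepsilon\cos m\omega
\end{equation}
we get $\tau_{m+1}-\tau_{m-1}=-4m/\rho_m$.

Define the formal Dirichlet-to-Neumann map by $\Lambda_\gamma j_n^\gamma=\tau_nr^{-1}j_n^\gamma$. Both $v$ and $w$ have trace $Kg$ on $\Gamma^+$. Hence $g=LKg$, where $L=(\Lambda_{\gamma_2}-\Lambda_{\gamma_1})/\delta$. From
\[
r^n=j_n^\gamma+\frac{\gamma}{4(n+1)}j_{n+2}^\gamma+\frac{\gamma^2}{32(n+2)(n+3)}j_{n+4}^\gamma+\cdots
\]
we obtain
\[
r\Lambda_\gamma r^n=\tau_nr^n-\frac{\gamma}{\rho_{n+1}}r^{n+2}-\frac{\gamma^2}{8(n+2)}\Big(\frac1{\rho_{n+3}}-\frac1{\rho_{n+1}}\Big)r^{n+4}+\cdots.
\]
Therefore
\[
Lr^{m-1}=\frac{r^m}{\rho_m}+\frac{\sigma}{8(m+1)}\Big(\frac1{\rho_{m+2}}-\frac1{\rho_m}\Big)r^{m+2}+\cdots.
\]
Comparing the coefficients of $r^m$ and $r^{m+2}$ in $LKr^m=r^m$ gives \eqref{eq:entries}.
\end{proof}

\subsection{Rational angles}

Now let $\omega$ be rational, and put
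\[
\mathcal N_\varepsilon=\{n\ge1:c_n=0\}=\{n\ge1:e^{\ii n\omega}=-\varepsilon\}.
\]
This set is empty or an infinite arithmetic progression with difference $P$, and its elements exceed $m_0$. Each $n\ge1$ with $n\omega\in\pi\mathbb Z$ belongs to $\mathcal N_\varepsilon$ for exactly one $\varepsilon$. By \eqref{eq:cc}, for $m\geq m_0$ we have $\rho_m=0$ exactly when $m$ belongs to
\[
Z=\{n\pm1:n\in\mathcal N_\varepsilon\}.
\]
By \eqref{eq:entries}, $K$ preserves the series of order at least $m$ whenever $m\in Z$. So on the series of order at least $\min Z$, it is block lower triangular. The index blocks are $\{n-1,n\}$ and $\{n+1,\dots,n+P-2\}$, with $n\in\mathcal N_\varepsilon$. We denote the diagonal blocks of the second kind by
\begin{equation}\label{eq:Kn}
K_n=\big(\text{coefficient of $r^l$ in $Kr^m$}\big)_{n+1\le l,m\le n+P-2},\qquad n\in\mathcal N_\varepsilon .
\end{equation}

\begin{lem}\label{lem:formal}
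The map $(v,w)\mapsto g=\partial_\nu U|_{\Gamma^+}$ is a bijection from the solutions of \eqref{eq:sys} with parity $\varepsilon$ onto the formal solutions $g=\sum_{m\ge m_0}g_mr^m$ of
\begin{equation}\label{eq:eig}
g=\mu Kg .
\end{equation}
The order of any such $g\neq0$ belongs to $Z$, and $v$ and $w$ extend to solutions in $\R^2$.
\end{lem}

\begin{proof}
The map is well defined and injective by \eqref{eq:bc} and Lemma \ref{lem:K}. Let $g\ne0$ be a formal solution, of order $m$. Then $\mu\ne0$, and the coefficient of $r^{m-1}$ in \eqref{eq:eig} gives $\rho_m=0$. So $m\in Z$.

For $l\in Z$ let $g^{(l)}$ be the part of $g$ of degree less than $l$. By block triangularity, $Kg$ and $Kg^{(l)}$ agree in degrees less than $l$. Thus \eqref{eq:compact} gives
\[
\|g^{(l)}\|\le C|\mu|\sum_{m<l}\frac{\|g_mr^m\|}{\sqrt{m+1}}\le C_g+\frac12\|g^{(l)}\|.
\]
Here $C_g$ accounts for the finitely many $m$ with $C|\mu|/\sqrt{m+1}>1/2$, and does not depend on $l$. Letting $l\to\infty$ in $Z$, we get $\|g\|<\infty$, and then $\|z\|_*<\infty$.

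In particular, $|a_n|+|b_n|\le CR^n/\sqrt{n!}$. Since $|j_n^\gamma(r)|\le r^ne^{\sqrt{|\gamma|}\,r}$, the series for $v$ and $w=v+\delta U$ converge locally uniformly in $\R^2$. Their sums solve the two Helmholtz equations. They satisfy \eqref{eq:bc} because their Taylor series do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
(a) and (b). By \eqref{eq:compact}, the diagonal block starting at index $m$ has norm $O(m^{-1/2})$. So for fixed $\mu$, only finitely many diagonal blocks of $I-\mu K$ are singular. A solution of \eqref{eq:eig} is therefore determined by finitely many of its coefficients. Together with Lemma \ref{lem:formal}, this proves (a).

If $g\neq0$ solves \eqref{eq:eig}, then the first block on which $g$ is nonzero is singular. Conversely, suppose that there is a singular block, and take the last one. Let $g$ be zero before this block and a nonzero kernel vector on it. The later blocks are invertible, so we can solve for the remaining coefficients one block at a time. Hence the UCP fails if and only if some block is singular, in one of the two parities.

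A block with indices $\{m,m+1\}$ has $\rho_m=\rho_{m+2}=0$. By \eqref{eq:entries}, the corresponding block of $K$ is
\begin{equation}\label{eq:two}
\begin{pmatrix}0&\rho_{m+1}\\0&0\end{pmatrix},
\end{equation}
which is nilpotent. So only the $K_n$ contribute. Their eigenvalues are $O(n^{-1/2})$, and (b) follows.

(c) The four listed angles are those with $P=3$ or $P=4$. If $P=3$, then $K_n=0$. If $P=4$, then $K_n$ has the form \eqref{eq:two}. In both cases $\mathcal E=\emptyset$.

Let $P\ge5$. By Lemma \ref{lem:entries}, only the entries adjacent to the diagonal contribute to $\tr K_n^2$. Since $\rho_{n+1}=\rho_{n+P-1}=0$, summation by parts gives
\begin{equation}\label{eq:trace}
\tr K_n^2=\frac\sigma4\sum_{m=n+2}^{n+P-2}\frac{\rho_m(\rho_{m+1}-\rho_{m-1})}{m}
=\frac\sigma4\sum_{m=n+2}^{n+P-3}\frac{\rho_m\rho_{m+1}}{m(m+1)} .
\end{equation}
As $e^{\ii n\omega}=-\varepsilon$, we have
\begin{equation}\label{eq:rhoj}
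\frac{\rho_{n+j}}{n+j}=\frac{2(\cos\omega-\cos j\omega)}{(n+j)\sin\omega-\sin j\omega}.
\end{equation}
Consequently
\begin{align*}
\lim_{n\to\infty}n^2\tr K_n^2
&=\frac{\sigma}{\sin^2\omega}\sum_{j=0}^{P-1}(\cos\omega-\cos j\omega)\big(\cos\omega-\cos(j+1)\omega\big)\\
&=\frac{\sigma P\cos\omega\,(1+2\cos\omega)}{2\sin^2\omega}.
\end{align*}
In the first line we added the terms $j=0,1,P-2,P-1$, which vanish. In the second we used $\sum_je^{\ii j\omega}=\sum_je^{2\ii j\omega}=0$. The limit is nonzero when $P\ge5$ and $\sigma\ne0$. So $K_n$ has a nonzero eigenvalue for all large $n$. These eigenvalues tend to zero, and hence $\mathcal E$ is infinite.

(d) Here $P=6$ and $n\in\{3,6,9,\dots\}$. For $j=2,3,4$ the numbers \eqref{eq:rhoj} are
\[
\frac4{\sqrt3(n+1)},\qquad\frac6{\sqrt3(n+3)},\qquad\frac4{\sqrt3(n+5)}.
\]
By \eqref{eq:trace}, $\tr K_n^2=4\sigma/((n+1)(n+5))$. The $4\times4$ matrix $K_n$ exchanges even and odd powers of $r$, so its characteristic polynomial is even.

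This matrix is also singular. Indeed, take $a_n=1$ and all other coefficients zero in \eqref{eq:exp}. Since $c_n=0$, both $U$ and $v$ vanish on $\Gamma^+$. So $Kg=0$ for $g=ns_ne_n/r$, which has order $n+1$. The characteristic polynomial is therefore
\[
\lambda^2\Big(\lambda^2-\frac{2\sigma}{(n+1)(n+5)}\Big),
\]
and (d) follows from (b).
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
The second assertion follows from Theorems \ref{thm:general} and \ref{thm:const}(c). For the first, we may fix a vertex with a rational angle $\omega$. Suppose that the scatterer is invisible at $k$. By dilation, $\eta/k\in\mathcal E(\omega,1,q)$. By Theorem \ref{thm:const}(b), each interval $[k_0,\infty)$ with $k_0>0$ contains only finitely many such $k$.

It remains to exclude small $k$. Let $\delta=k^2(1-q)$ and $U=(u^--u^i)/\delta$. By Theorem \ref{thm:const}(a) and analyticity in $\Omega$, the function $U$ is smooth on $\overline\Omega$. It satisfies $(\Delta+k^2q)U=u^i$, so $U\ne0$ and $(\Delta+k^2)(\Delta+k^2q)U=0$. On $\partial\Omega$ we have $U=0$ and $\Delta U=(\delta/\eta)\partial_\nu U$. Green's formula gives
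\[
\int_\Omega|\Delta U|^2=\frac{k^2(1-q)}{\eta}\int_{\partial\Omega}|\partial_\nu U|^2+k^2(1+q)\int_\Omega|\nabla U|^2-k^4q\int_\Omega|U|^2 .
\]
On a polygon, $\|U\|_{H^2}\le C\|\Delta U\|_{L^2}$ for all $U\in H^2\cap H^1_0$ \cite[Section 4.3.1]{G}. Hence $1\le C(k^2+k^4)$, with $C$ independent of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
Suppose that the convex hulls differ, and let $\mathcal C$ be the closed convex hull of $\Omega_1\cup\Omega_2$. After exchanging the indices if necessary, some extreme point $x_0$ of $\mathcal C$ is a vertex of $\Omega_1$ and lies outside $\overline{\Omega_2}$. For a small disk $B$ about $x_0$, the set $B\setminus\overline{\Omega_1}$ is connected, avoids $\overline{\Omega_2}$ and meets $\R^2\setminus\mathcal C$. By Rellich's lemma, $u_1^+=u_2^+$ on this set. Hence $(v,w)=(u_2^+,u_1^-)$ solves \eqref{eq:sys} at $x_0$.

If the angle at $x_0$ is irrational, then $v\equiv0$ by Theorem \ref{thm:general}. If it is rational, then $v$ and $w$ extend to $\R^2$ by Theorem \ref{thm:const}(a). In the second case $w-v$ vanishes on two non-collinear sides, so its gradient vanishes at $x_0$, and the transmission condition gives $v(x_0)=0$.

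In both cases, by analytic continuation, $u_2^+$ coincides outside $\overline{\Omega_2}$ with an entire solution of the Helmholtz equation that vanishes at $x_0$. For a point source this is impossible, because $u_2^+$ is unbounded near the source. For a plane wave, $u_2^s$ is then entire and radiating, and so it is zero. Thus $u^i(x_0)=0$, which is again impossible.
\end{proof}

\section{The proofs of Theorems \ref{thm:var} and \ref{thm:invis}}\label{sec:4}

\subsection{The construction at a vertex}

Rotate the sector to $\{0<\vartheta<\omega\}$, and fix $n\ge1$ with $n\omega\in\pi\mathbb Z$. Put
\[
H=r^n\sin n\vartheta,\qquad h_0=\gamma_1-\gamma_*,\qquad u_{n+2}=\frac{h_0r^2H}{4(n+1)}.
\]
Then $\Delta u_{n+2}=h_0H$, and $H=u_{n+2}=0$ on $\Gamma^\pm$. Since $\sin(n+1)\omega\ne0$, there is a unique homogeneous harmonic polynomial $H_1$ of degree $n+1$ with $\eta H_1=\partial_\nu u_{n+2}$ on $\Gamma^\pm$. If $h_0\ne0$, then $H_1$ has no zero on $\Gamma^\pm$.

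\begin{lem}\label{lem:local}
Let $v$ be any solution of $\Delta v+\gamma_1v=0$ near $0$ with $v=H+H_1+O(r^{n+2})$. Then there are an analytic $w$ and a harmonic $\gamma_2$ near $0$ such that $\gamma_2(0)=\gamma_*$ and \eqref{eq:sys} holds for small $r_0$. They are real if $v$, $\eta$ and $\gamma_*$ are real.
\end{lem}

\begin{proof}
We look for $w=v+u$ and $\gamma_2=\gamma_1-h$. The system becomes
\[
(\Delta+\gamma_1)u=h(u+v),\qquad u=0,\quad\partial_\nu u=\eta v\ \text{ on }\Gamma^\pm.
\]
Expand $v=\sum_{N\ge n}v_N$, $u=\sum_{N\ge n+2}u_N$ and $h=\sum_{m\ge0}h_m$ in homogeneous polynomials. The equations of lowest degree hold by the choices above. For $m\ge1$ and $N=n+2+m$ we need
\begin{equation}\label{eq:rec}
\Delta u_N=h_mH+F,\qquad u_N=0,\quad\partial_\nu u_N=g_\pm r^{N-1}\ \text{ on }\Gamma^\pm.
\end{equation}
Here $g_\pm r^{N-1}=\eta v_{N-1}|_{\Gamma^\pm}$, and
\[
F=-\gamma_1u_{n+m}+\sum_{i=0}^{m-1}h_i\,(u_{n+m-i}+v_{n+m-i})
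\]
is known from the earlier steps.

Whatever $h_m$ is, the equation and the conditions on $\Gamma^-$ determine a unique homogeneous polynomial $u_N$. Its restriction $y(\vartheta)$ to the unit circle solves $y''+N^2y=h_mH+F$, with $y(0)=0$ and $y'(0)=-g_-$. By integration by parts, the remaining conditions $y(\omega)=0$ and $y'(\omega)=g_+$ are equivalent to the two equations
\begin{equation}\label{eq:mom}
\int_0^\omega(h_mH+F)e^{\pm\ii N\vartheta}\,d\vartheta=g_+e^{\pm\ii N\omega}+g_- .
\end{equation}
Take $h_m=r^m(ae^{-\ii m\vartheta}+be^{\ii m\vartheta})$. Then \eqref{eq:mom} is a linear system for $(a,b)$ with matrix
\[
\begin{pmatrix}I_1&I_{m+1}\\ \overline{I_{m+1}}&\overline{I_1}\end{pmatrix},\qquad
I_j=\int_0^\omega e^{\ii(n+2j)\vartheta}\sin n\vartheta\,d\vartheta=\frac{n(e^{2\ii j\omega}-1)}{4j(n+j)}.
\]
We have $I_1\ne0$. Since $|\sin j\omega|\le j|\sin\omega|$, we also have $|I_{m+1}|\le\frac{n+1}{n+2}|I_1|$. So these matrices have uniformly bounded inverses. Thus \eqref{eq:rec} has a unique solution with $h_m$ harmonic, and by uniqueness it is real if the data are real.

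Let $|\cdot|_\infty$ be the maximum norm on the unit circle. Variation of constants for $y$ gives
\[
t_m:=|u_N|_\infty+|h_m|_\infty\le C\big(|F|_\infty+|g_+|+|g_-|\big),
\]
with $C$ independent of $m\geq1$. Put $t_0=|u_{n+2}|_\infty+|h_0|$. Since $v$ is analytic, there is $A\ge1$ with $|v_{n+j}|_\infty\le A^j$ for $j\ge1$. Hence
\[
t_m\le C\Big(A^{m+1}+\sum_{i<m}t_iA^{m-i}+\sum_{i+j=m-2}t_it_j\Big),\qquad m\ge1 .
\]
By induction, $t_m$ is at most the $m$th Taylor coefficient of the solution $\Theta(s)$ of
\[
\Theta=t_0+\frac{CAs}{1-As}(A+\Theta)+Cs^2\Theta^2,\qquad\Theta(0)=t_0 .
\]
This solution is analytic near $s=0$ by the implicit function theorem. So $t_m$ grows at most geometrically, and the series for $u$ and $h$ converge to analytic functions near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Apply Lemma \ref{lem:local} to $v=r^{-n}j_n^{\gamma_1}H+r^{-n-1}j_{n+1}^{\gamma_1}H_1$.
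\end{proof}

\subsection{Filling in the polygon}

Call a real function $w\in C^\infty(\overline\Omega)$ \emph{admissible} at a point if, near that point, $\Delta w+Qw=0$ for some smooth real $Q>k^2$. A \emph{critical zero} is a point where $w$ and $\nabla w$ both vanish.

\begin{lem}\label{lem:fill}
Suppose that $w$ is admissible at every point of $\partial\Omega$, and that its critical zeros in $\Omega$ form a compact subset of $\Omega$. Then $w$ can be changed on a compact subset of $\Omega$ so that $\Delta w+Qw=0$ in $\Omega$, with $Q\in C^\infty(\overline\Omega)$ and $Q>k^2$ on $\overline\Omega$.
\end{lem}

\begin{proof}
We modify $w$ several times and keep its name.

\emph{Step 1: making $Q$ smooth.} Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the critical zeros in $\Omega$. Replace $w$ by $w-t\chi$, where $t$ is a sufficiently small regular value of $w$. Then $w$ has no critical zero in $\Omega$. On its zero set $\mathcal Z\subset\Omega$, the function $\Delta w$ vanishes near $\partial\Omega$. So there is $\psi\in C_c^\infty(\Omega)$ with $\psi=-\Delta w/(2|\nabla w|^2)$ on $\mathcal Z$. Replace $w$ by $we^{\psi w}$. Now $\Delta w=0$ on $\mathcal Z$, and hence $Q=-\Delta w/w$ is smooth on $\overline\Omega$. The set $\mathcal B=\{Q\le k^2\}$ is a compact subset of $\Omega$.

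\emph{Step 2: confining $\mathcal B$.} Replacing $w$ by $we^{-f}$ changes $Q$ into
\[
Q+\Delta f-|\nabla f|^2+2\nabla w\cdot\nabla f/w .
\]
First take $f=M\chi w^2$, where $0\le\chi\in C_c^\infty(\Omega)$ equals $1$ on $\mathcal B$. Then $Q$ stays smooth and increases by $6M\chi|\nabla w|^2$ on $\mathcal Z$. For large $M$, the new set $\mathcal B$ avoids $\mathcal Z$.

Next take $f=M\chi\sin^2(kx_1)$, where $0\le\chi\in C_c^\infty(\Omega\setminus\mathcal Z)$ equals $1$ on the new $\mathcal B$. On the lines $\sin(kx_1)=0$, the function $Q$ increases by $2Mk^2\chi$. For large $M$, the set $\mathcal B$ becomes a compact subset of
\[
\Omega'=\{x\in\Omega:\ w(x)\ne0,\ \sin(kx_1)\ne0\}.
\]

\emph{Step 3: removing $\mathcal B$.} Choose an open set $D$ with analytic boundary such that $\mathcal B\subset D\Subset\Omega'$. A regular superlevel set in $\Omega$ of a polynomial approximating a cutoff function will do. It has finitely many components, with disjoint closures, and we treat each one separately. So assume that $D$ is connected and, changing the sign of $w$ if necessary, that $w>0$ on $\overline D$.

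Since $D$ is bounded and lies in a strip of width $\pi/k$, its first Dirichlet eigenvalue exceeds $k^2$. Let $\varphi$ be a first eigenfunction that is negative in $D$. It extends analytically across $\partial D$, and by Hopf's lemma it is positive just outside $\overline D$. Choose a neighbourhood $D'\Subset\Omega'$ of $\overline D$ so small that $w>0$ on $\overline{D'}$ and $\varphi>0$ on $\overline{D'}\setminus\overline D$. The neighbourhoods of different components are taken disjoint. Multiply $\varphi$ by a positive constant so that $\varphi>3w$ on $\partial D'$.

Let $\zeta\in C^\infty(\R)$ be concave and nondecreasing, with $\zeta(t)=t$ for $t\le1/2$ and $\zeta(t)=1$ for $t\ge2$. In $D'$ replace $w$ by $\tilde w=w\zeta(t)$, where $t=\varphi/w$. Then $\tilde w=w$ near $\partial D'$, and $\tilde w=\varphi$ near $\overline D$.

In $D'\setminus\overline D$ we have $\tilde w>0$, $\Delta w<-k^2w$ and $\Delta\varphi<-k^2\varphi$. There $\zeta-t\zeta'$ and $\zeta'$ are nonnegative and not both zero. Hence
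\[
\Delta\tilde w=(\zeta-t\zeta')\Delta w+\zeta'\Delta\varphi+w\zeta''|\nabla t|^2
<-k^2\big((\zeta-t\zeta')w+\zeta'\varphi\big)=-k^2\tilde w .
\]
So the new function is admissible at every point of $\overline\Omega$. Its zero set is nowhere dense, so the local coefficients $Q$ agree on overlaps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invis}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{thm:general}. Assume (i). At each vertex $p_l$, form the real polynomials $H$ and $H_1$ above, with $\gamma_1=k^2$ and $\gamma_*=2k^2$.

We first find a Herglotz wave $v$ that has the expansion required by Lemma \ref{lem:local} at every vertex. This prescribes finitely many Fourier--Bessel coefficients of $v$ at the points $p_l$. Identify $\R^2$ with $\C$. Up to nonzero constants, these coefficients are the integrals of the density $g$ against the functions
\[
\xi^{j}\exp\Big(\frac{\ii k}2\big(\overline{p_l}\,\xi+p_l\,\xi^{-1}\big)\Big),\qquad|\xi|=1,\quad j\in\mathbb Z.
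\]
These functions are linearly independent. Indeed, a nontrivial finite relation among them would extend to $\xi\in\C\setminus\{0\}$. Along a suitable ray to infinity, the terms belonging to one vertex would then dominate all the others, which is impossible. So the coefficients can be prescribed freely. Taking the real part, we may assume that $v$ is real.

Since $H_1$ has no zero on $\Gamma^\pm$, the analytic function $v$ does not vanish identically on any side. So it has finitely many zeros on $\partial\Omega$, and the vertices are among them.

Every point of $\partial\Omega$ is the centre of a disk in which there is a real analytic solution of $\Delta w_i+Q_iw_i=0$, with $Q_i>k^2$ smooth, such that
\begin{equation}\label{eq:data}
w_i=v,\qquad\partial_\nu w_i=\partial_\nu v+\eta v\qquad\text{on }\partial\Omega .
\end{equation}
At the vertices this is Lemma \ref{lem:local}. Elsewhere it is the Cauchy--Kovalevskaya theorem with $Q_i=2k^2$. Cover $\partial\Omega$ by finitely many such disks, so that each zero of $v$ on $\partial\Omega$ lies in only one of them. Take smooth $\chi_i\ge0$, compactly supported in these disks, with $\sum\chi_i=1$ near $\partial\Omega$. Set $w=\sum\chi_iw_i$.

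The $w_i$ have the same values and gradients on $\partial\Omega$. So $w$ satisfies \eqref{eq:data}, and $\Delta w=-(\sum\chi_iQ_i)w$ on $\partial\Omega$. Thus $w$ is admissible at the boundary points where $v\ne0$.

Near a boundary zero of $v$, the function $w$ equals a single $w_i$, so it is admissible there too. Its leading Taylor term at that zero is a nonconstant real homogeneous harmonic polynomial in two variables. Hence $\nabla w\ne0$ in a punctured neighbourhood of the zero.

Lemma \ref{lem:fill} now applies. With $q=Q/k^2$, the functions $u^i=v$, $u^-=w$ and $u^s=0$ solve \eqref{eq:scat}. This proves (iii).
\end{proof}

\end{document}
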